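# A short proof that Belief Propagation guided decimation fails on random k-SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coja-Oghlan proved that Belief Propagation guided decimation, with any number of iterations, has exponentially small success probability on random $k$-SAT once the clause density exceeds a constant times $2^k/k$. We give a short, self-contained proof. It consists of a second moment computation, two exponential moment bounds and one induction. The same proof applies to the basic version of Survey Propagation guided decimation. There it improves the known failure density from $(1+o_k(1))2^k\ln k/k$ to $O(2^k/k)$.

## 1. Introduction

Fix $k\ge3$ and $r>0$, and put $m=\lceil rn\rceil$. Let $\Phi$ be a uniformly random set of $m$ clauses over $x_1,\dots,x_n$, each containing $k$ distinct variables.

The algorithm BPdec assigns the variables in order. At each step it runs $\omega=\omega(n)$ iterations of Belief Propagation (BP) on the current formula, samples the next variable from the estimated marginal, and simplifies the formula. Let $\operatorname{success}(\Phi)$ be the probability, over the algorithm's coin tosses, that its output satisfies $\Phi$.

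**Theorem (Coja-Oghlan [1]).** *There is a constant $\rho_0$ such that, whenever $\rho_02^k/k\le r\le 2^k\ln2$, and for every function $\omega(n)\ge0$, we have $\operatorname{success}(\Phi)\le e^{-\Omega(n)}$ with high probability.*

**Previous work.** Failure at density of order $2^k/k$ was predicted by Ricci-Tersenghi and Semerjian [2]. To my knowledge, the proof in [1] is the only one so far. It linearises BP, establishes five quasirandomness properties including a cut-norm bound, and tracks three interacting sequences of exceptional sets. Hetterich [3] extended this method to SPdec, the analogous algorithm for Survey Propagation (SP), and proved failure for $r\ge(1+o_k(1))2^k\ln k/k$.

The overlap gap arguments of Gamarnik and Sudan [4] (for NAE-SAT) and of Bresler and Huang [5] cover broad classes of algorithms. They restrict the number of iterations and need densities of order at least $2^k\ln k/k$, so they do not imply the theorem. For random $k$-XORSAT, where the algorithm reduces to unit clause propagation, the exact threshold is known [6].

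**What is new.** Theorem 1 below contains the full theorem of [1], with an explicit exponent. Its proof uses no result from the works above. It also covers SPdec, removing the factor $\ln k$ from [3].

The main new step is to truncate the clause messages instead of linearising them. Consider any fixed input in which each literal sends the same message to all its clauses. The total truncated message received by a literal then has the same expectation for every literal. Truncation makes these totals so concentrated that we can take a union bound over *all* such inputs, however biased they are. The clauses on which truncation matters are handled by one counting inequality.

**What is borrowed.** I take from [1] the plan of decimating in random order, comparing with a uniform assignment, and showing by induction on the iterations that most marginals stay near $1/2$. Two further ideas also appear there: a variable's messages hardly depend on their recipient, and small sets of clauses overlap little. Bracketing by a finite grid and second moment changes of measure are standard techniques.

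## 2. The algorithm and the theorem

We write $x$ for variables, $y,z$ for literals, $\bar z$ for the negation of $z$, and $a,b$ for clauses. A partial assignment turns $\Phi$ into a *residual formula* $F$: delete the satisfied clauses, delete the false literals from the others, and discard empty clauses. The surviving clauses keep their separate identities. Unassigned variables and their literals are called *free*.

Let $\varphi:[0,\infty]^2\to[0,1]$ be an *update rule*. For $z\in b\in F$, start from $q^0_{z\to b}=1/2$ and define
$$
u^i_{b\to z}=\prod_{y\in b\setminus z}q^i_{y\to b},\qquad
h^i_{b\to z}=-\ln(1-u^i_{b\to z}),\qquad
h^i_z=\sum_{b\ni z}h^i_{b\to z},
$$
$$
q^{i+1}_{z\to b}=\varphi\Big(\sum_{a\ni z,\ a\ne b}h^i_{a\to z},\ h^i_{\bar z}\Big).\tag{1}
$$
Put
$$
p^i(z)=\varphi(h^i_z,h^i_{\bar z}),\qquad \beta^i_x(F)=p^i(\bar x)-p^i(x)\in[-1,1].
$$
*Decimation guided by $\varphi$* processes $x_1,\dots,x_n$ in turn. If the current residual formula is $F$, it sets the next variable $x$ to true with probability $(1+\beta^\omega_x(F))/2$.

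The two rules of interest are
$$
\varphi_{\rm BP}(v,w)=\frac{e^w}{e^v+e^w},\qquad
\varphi_{\rm SP}(v,w)=\frac{e^w-1}{e^v+e^w-1}.
$$
Both are extended by $\varphi(\infty,w)=0$ and $\varphi(v,\infty)=1$ for finite $v,w$, and by $\varphi(\infty,\infty)=1/2$.

The first rule gives exactly BPdec, including its convention for vanishing denominators. Indeed, if $x$ is the variable of $z$, then in the notation of [1],
$$
q^i_{z\to b}=\mu^{[i]}_{x\to b}(-\operatorname{sign}(x,b)),\qquad
e^{-h^i_{b\to z}}=\mu^{[i]}_{b\to x}(-\operatorname{sign}(x,b)),\qquad
\frac{1+\beta^\omega_x}{2}=\mu^{[\omega]}_x .
$$
The second rule gives SPdec as defined in [3].

Call $\varphi$ *admissible* if it has two properties:

* **(R1)** $\varphi(v,w)+\varphi(w,v)\le1$ for all $v,w$.
* **(R2)** Adding a finite $d\ge0$ to either argument changes $\varphi$ by at most $d$.

Both rules are admissible. Property (R1) is immediate. For (R2), the partial derivatives at finite arguments lie in $[-1,1]$, and if an argument is infinite then adding $d$ changes nothing.

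For finite $v,w$, both $\varphi(v,w)$ and $\varphi(w,v)$ are within $|v-w|$ of $\varphi(v,v)\le1/2$. Hence every admissible rule satisfies
$$
\varphi(v,w)\le\tfrac12+|v-w|,\qquad |\varphi(v,w)-\varphi(w,v)|\le2|v-w|.\tag{2}
$$

**Theorem 1.** *There is an absolute constant $\rho_0$ with the following property. Let $k\ge3$, let $r\ge\rho_02^k/k$, and let $n$ be large in terms of $k$ and $r$. For every admissible $\varphi$ and every integer $\omega\ge0$, decimation guided by $\varphi$ satisfies*
$$
\mathbb E\operatorname{success}(\Phi)\le e^{-n/(3k^2)}.
$$
*By Markov's inequality, $\operatorname{success}(\Phi)\le e^{-n/(6k^2)}$ with probability at least $1-e^{-n/(6k^2)}$.*

**Conventions.** Put $\rho=km/(2^kn)$, so that $\rho\ge\rho_0$.

Let $\Psi$ be an $m\times k$ array of independent uniform literals, whose rows we regard as clauses. The probability that no row repeats a variable is at least $(1-k^2/n)^m\to e^{-k^2r}$. The probability that two rows form the same clause is at most $m^2k!/(2n)^k=o(1)$. Conditioned on having neither defect, $\Psi$ is distributed as $\Phi$. So there is $C=C(k,r)$ such that, for every event $\mathcal E$,
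$$
\Pr[\Phi\in\mathcal E]\le C\Pr[\Psi\in\mathcal E].\tag{3}
$$

## 3. Reduction to a fixed partial assignment

The following proposition is proved in Sections 4 and 5.

**Proposition 2.** *Fix a partial assignment with $N\ge\rho n/(2k)$ free variables, and put $s_N=n^2/(k^2N)$. With probability at least $1-2Ce^{-3s_N}$, the residual formula $F$ of $\Phi$ satisfies*
$$
\sum_{x\text{ free}}|\beta^i_x(F)|\le2s_N\qquad\text{for all }i\ge0.
$$

**Proof of Theorem 1.** Renaming the variables preserves the law of $\Phi$ and commutes with (1). So $\mathbb E\operatorname{success}(\Phi)$ is unchanged if the variables are processed in a uniformly random order.

Let $Q$ be the resulting joint law of $\Phi$, the order, and the output $\sigma\in\{\pm1\}^n$, where $+1$ means true. Let $P$ be the law under which these three objects are independent and uniform. Let $\mathcal F_t$ be generated by $\Phi$, the first $t$ variables in the order, and their values. Let $F_t$ be the corresponding residual formula, which has $N=n-t$ free variables.

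The density $Z_t$ of $Q$ with respect to $P$ on $\mathcal F_t$ satisfies $Z_0=1$ and
$$
Z_{t+1}=Z_t\big(1+\sigma(x)\beta^\omega_x(F_t)\big),
$$
where $x$ is the next variable. Under $P$, given $\mathcal F_t$, the variable $x$ is uniform among the free ones and $\sigma(x)$ is an independent fair sign. Therefore
$$
\mathbb E_P[Z_{t+1}^2\mid\mathcal F_t]=Z_t^2\Big(1+\frac1N\sum_{x\text{ free}}\beta^\omega_x(F_t)^2\Big).\tag{4}
$$

Let $N_0=\lceil\rho n/(2k)\rceil$. Call time $t$ *bad* if $N\ge N_0$ and $\sum_x|\beta^\omega_x(F_t)|>2s_N$. This event belongs to $\mathcal F_t$. Let $G_t$ be the event that none of the times $0,\dots,t-1$ is bad.

The last factor in (4) is always at most $2$. It is at most $\exp(2s_N/N)$ if $N\ge N_0$ and $t$ is not bad. Moreover,
$$
\sum_{M>N}\frac{s_M}{M}=\frac{n^2}{k^2}\sum_{M>N}\frac1{M^2}\le s_N .
$$
Iterating (4) thus gives
$$
\mathbb E_P[Z_t^2\mathbf 1_{G_t}]\le e^{2s_N}\quad\text{if }N\ge N_0,
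\qquad\qquad
\mathbb E_P[Z_n^2\mathbf 1_{G_n}]\le2^{N_0}e^{2s_{N_0}}\le2e^{\rho n/(2k)}.
$$
The last inequality holds because $s_{N_0}\le2n/(\rho k)$ and $\rho$ is large.

Under $P$, the partial assignment at time $t$ is independent of $\Phi$, so Proposition 2 applies. By Cauchy–Schwarz and $s_N\ge n/k^2$,
$$
Q(t\text{ is the first bad time})\le\big(e^{2s_N}\cdot2Ce^{-3s_N}\big)^{1/2}\le\sqrt{2C}\,e^{-n/(2k^2)}.
$$
By (3), $P(\sigma\text{ satisfies }\Phi)\le C(1-2^{-k})^m\le Ce^{-\rho n/k}$. By Cauchy–Schwarz again,
$$
Q(G_n\text{ holds and }\sigma\text{ satisfies }\Phi)\le\sqrt{2C}\,e^{-\rho n/(4k)}\le\sqrt{2C}\,e^{-n/(2k^2)}.
$$
Adding these bounds gives $\mathbb E\operatorname{success}(\Phi)\le(n+1)\sqrt{2C}\,e^{-n/(2k^2)}$, which is at most $e^{-n/(3k^2)}$ for large $n$. ∎

## 4. Two properties of the residual formula

Fix a partial assignment as in Proposition 2 and set
$$
L=\frac{kN}{n},\qquad s=s_N=\frac N{L^2},\qquad\varepsilon=L^{-8}.
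$$
Then $\rho\le2L$, so $L\ge\rho_0/2$ is large. From now on we freely use inequalities that hold once $L$ exceeds an absolute constant; $\rho_0=e^{111}$ suffices for all of them. We also have $s\ge n/k^2\ge k$ for large $n$.

In this section $F$ is the residual formula of $\Psi$. Its clauses may repeat a variable, so the length $|b|$ and all sums and products over a clause refer to occurrences of literals.

### 4.1 Truncated messages cancel

For a clause $b$ and $u\ge0$, put
$$
f_b(u)=-\ln\big(1-\min\{u,\varepsilon/|b|\}\big).
$$
This function is nondecreasing and $2$-Lipschitz, vanishes at $0$, and takes values in $[0,2\varepsilon/|b|]$. For any family $q=(q_{z\to b})$ of nonnegative numbers, define
$$
R_z(q)=\sum_{b\ni z}f_b\Big(\prod_{y\in b\setminus z}q_{y\to b}\Big).
$$
Whatever its length, a clause contributes at most $2\varepsilon$ to $\sum_zR_z(q)$.

Call $q$ *coherent* if there is a function $p\ge0$ on the free literals such that

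* $p(z)+p(\bar z)\le1$ for all $z$, and
* all but at most $N$ clauses $b$ satisfy $|q_{z\to b}-p(z)|\le2\varepsilon$ for every $z\in b$.

**Lemma 3.** *With probability at least $1-e^{-N}$, every coherent $q$ satisfies*
$$
\sum_{x\text{ free}}|R_x(q)-R_{\bar x}(q)|\le70s/L.
$$

**Proof.** *Step 1: expectations.* Let $\mathcal P$ be the set of functions $p$ from the free literals to $\{0,\varepsilon,2\varepsilon,\dots\}$ with $p(z)+p(\bar z)\le1+6\varepsilon$ for all $z$. Then $|\mathcal P|\le(2/\varepsilon)^{2N}$. For $p\in\mathcal P$, write $R_z(p)$ for the value of $R_z$ at $q_{y\to b}=p(y)$.

Extend $p$ by $0$ on true literals and by $1$ on false literals. Let $\alpha(p)$ be twice the average of $p$ over all $2n$ literals. Then $\alpha(p)\le1+6\varepsilon L/k$, so $\alpha(p)^j\le2$ for $0\le j\le k$.

Suppose a given position of $\Psi$ holds the free literal $z$. The other literals $y_1,\dots,y_{k-1}$ of its row are independent and uniform. The position contributes $f_b(\prod_jp(y_j))$ to $R_z(p)$, where $|b|$ is one more than the number of free $y_j$. This is also correct for a satisfied row, because the product is then $0$. Since $km/(2n)=2^{k-1}\rho$,
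$$
\mu(p):=\mathbb ER_z(p)=2^{k-1}\rho\;\mathbb Ef_b\Big(\prod_jp(y_j)\Big).
$$
The key point is that *$\mu(p)$ does not depend on $z$*.

We have $\mathbb E\prod_jp(y_j)=(\alpha(p)/2)^{k-1}$ and $f_b(u)\le2u$, so
$$
\mu(p)\le2\rho\,\alpha(p)^{k-1}\le8L.\tag{5}
$$
Now let $p^-,p^+\in\mathcal P$ satisfy $0\le p^+-p^-\le6\varepsilon$. Then $\alpha(p^+)-\alpha(p^-)\le12\varepsilon L/k$. The Lipschitz bound and the mean value theorem give
$$
0\le\mu(p^+)-\mu(p^-)\le2\rho\big(\alpha(p^+)^{k-1}-\alpha(p^-)^{k-1}\big)\le96\varepsilon L^2.\tag{6}
$$

*Step 2: concentration.* Fix $p\in\mathcal P$ and a sign $\tau_z=\pm1$ for each free literal. The quantity $X=\sum_z\tau_zR_z(p)$ is a sum of independent contributions $X_1,\dots,X_m$, one from each row. We have $|X_j|\le2\varepsilon$, and by (5),
$$
\sum_j\mathbb EX_j^2\le2\varepsilon\sum_j\mathbb E|X_j|\le2\varepsilon\cdot2N\mu(p)\le32\varepsilon LN.
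$$
Take $\lambda=\varepsilon^{-1/2}=L^4$, so that $|\lambda X_j|\le1$. Since $e^v\le1+v+v^2$ for $|v|\le1$,
$$
\mathbb Ee^{\lambda(X-\mathbb EX)}\le\exp\Big(\lambda^2\sum_j\mathbb EX_j^2\Big)\le e^{32LN}.
$$
Hence $\Pr[X-\mathbb EX>33N/L^3]\le e^{-LN}$. There are at most $(4L^8)^{2N}\le e^{(L-1)N}$ choices of $(p,\tau)$. So with probability at least $1-e^{-N}$,
$$
\sum_z|R_z(p)-\mu(p)|\le33N/L^3\qquad\text{for all }p\in\mathcal P.\tag{7}
$$

*Step 3: bracketing.* Assume (7), and let $q$ be coherent with witness $p$. Obtain $q'$ from $q$ by resetting $q_{z\to b}$ to $p(z)$ in the exceptional clauses. Then $\sum_z|R_z(q)-R_z(q')|\le2\varepsilon N$.

Round $\max\{p-2\varepsilon,0\}$ down and $p+2\varepsilon$ up to multiples of $\varepsilon$. This gives $p^-,p^+\in\mathcal P$ with $0\le p^+-p^-\le6\varepsilon$. By monotonicity, $R_z(p^-)\le R_z(q')\le R_z(p^+)$, and so
$$
|R_z(q')-\mu(p^-)|\le|R_z(p^-)-\mu(p^-)|+|R_z(p^+)-\mu(p^+)|+\mu(p^+)-\mu(p^-).
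$$
Summing over the $2N$ free literals and using (6) and (7), we get
$$
\sum_z|R_z(q)-\mu(p^-)|\le2\varepsilon N+66N/L^3+192\varepsilon L^2N\le70s/L.
$$
The lemma follows by applying the triangle inequality to each pair $x,\bar x$. ∎

### 4.2 Small sets of clauses

For a set $A$ of clauses of $F$, define its total length and its number of repetitions by
$$
\|A\|=\sum_{b\in A}|b|,\qquad\operatorname{rep}(A)=\|A\|-\#\{\text{variables occurring in }A\}.
$$
The next lemma bounds overlaps and short clauses at the same time.

**Lemma 4.** *With probability at least $1-e^{-3s}$, every set $A$ of clauses with $\|A\|\le3s$ satisfies*
$$
\operatorname{rep}(A)+\sqrt L\,|A|\le s/10.
$$

**Proof.** Let
$$
Y=\sum_{A:\ \|A\|\le3s}8^{-\|A\|}L^{\operatorname{rep}(A)+\sqrt L|A|}.
$$
Condition on which positions of $\Psi$ are true, false and free. This determines the surviving rows and their lengths. The variables at the free positions remain independent and uniform among the $N$ free variables.

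Given $A$ with $\|A\|\le3s$, reveal its variables one at a time. Each repeats an earlier one with conditional probability at most $3s/N=3/L^2$. So the conditional expectation of $L^{\operatorname{rep}(A)}$ is at most $(1+3/L)^{\|A\|}\le2^{\|A\|}$.

A position is free with probability $\theta=L/k$ and false with probability $(1-\theta)/2$. Since the rows are independent,
$$
\mathbb EY\le\mathbb E\prod_{b\in F}\big(1+L^{\sqrt L}4^{-|b|}\big)\le\exp\Big(L^{\sqrt L}\,m\Big(\frac{1-\theta}2+\frac\theta4\Big)^k\Big).
$$
Now $m2^{-k}=\rho N/L\le2N$ and $(1-\theta/2)^k\le e^{-L/2}$. Thus
$$
\mathbb EY\le\exp\big(2NL^{\sqrt L}e^{-L/2}\big)\le e^s.
$$
By Markov's inequality, $Y\le e^{4s}$ with probability at least $1-e^{-3s}$. In that case every $A$ in the sum satisfies
$$
L^{\operatorname{rep}(A)+\sqrt L|A|}\le8^{3s}e^{4s}\le L^{s/10}.\qquad∎
$$

## 5. Proof of Proposition 2

By (3) and $N\ge3s$, the residual formula $F$ of $\Phi$ satisfies the conclusions of Lemmas 3 and 4 with probability at least $1-2Ce^{-3s}$. Assume that it does. The rest of the argument is deterministic.

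Call a clause $b$ *heavy* at iteration $i$ if $u^i_{b\to z}>\varepsilon/|b|$ for some $z\in b$, and let $H_i$ be the set of these clauses. Truncation has no effect on the other clauses:
$$
h^i_{b\to z}=f_b(u^i_{b\to z})\le2\varepsilon\qquad\text{for }b\notin H_i,\ z\in b.\tag{8}
$$
Let $B_i$ be the set of free variables $x$ with $|R_x(q^i)-R_{\bar x}(q^i)|>1/10$. Put $H_{-1}=B_{-1}=\emptyset$. We prove by induction on $i\ge0$ that
$$
q^i\text{ is coherent},\qquad|B_i|\le s/10,\qquad\|H_i\|\le s.\tag{9}
$$

**Coherence and the bound on $B_i$.** For $i=0$, use the witness $p\equiv1/2$. For $i\ge1$, use $p=p^{i-1}$, which satisfies $p(z)+p(\bar z)\le1$ by (R1). If $b\notin H_{i-1}$, then (R2) and (8) give
$$
|q^i_{z\to b}-p(z)|\le h^{i-1}_{b\to z}\le2\varepsilon.
$$
There are at most $|H_{i-1}|\le s\le N$ other clauses, so $q^i$ is coherent. Lemma 3 now gives $|B_i|\le700s/L\le s/10$.

**The bound on $H_i$.** We first claim:

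> $(\ast)$ Let $z\in b$. If the variable of $z$ is not in $B_{i-1}$ and occurs in no clause of $H_{i-1}\setminus\{b\}$, then $q^i_{z\to b}\le2/3$.

This is clear for $i=0$. For $i\ge1$, note that $\bar z\notin b$. By (8), the two arguments of $\varphi$ that define $q^i_{z\to b}$ in (1) are
$$
R_z(q^{i-1})-f_b(u^{i-1}_{b\to z})\qquad\text{and}\qquad R_{\bar z}(q^{i-1}).
$$
They differ by at most $1/10+2\varepsilon\le1/6$, so $(\ast)$ follows from (2).

Suppose now that $\|H_i\|>s$. Clauses have length at most $k\le s$, so there is $K\subseteq H_i$ with $s<\|K\|\le2s$. Lemma 4 applies to $A=K\cup H_{i-1}$.

Call an occurrence in a clause of $K$ *private* if its variable occurs only once in $A$ and is not in $B_{i-1}$. A variable that occurs $d\ge2$ times in $A$ contributes $d-1\ge d/2$ to $\operatorname{rep}(A)$. So at most $2\operatorname{rep}(A)+|B_{i-1}|$ occurrences in $K$ are not private.

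If $b\in K$ has $j$ private occurrences, then $(\ast)$ gives $u^i_{b\to z}\le(2/3)^{j-1}$ for every $z\in b$. Since $b$ is heavy, $\varepsilon/|b|<(2/3)^{j-1}$, and hence
$$
j\le1+3\ln|b|+24\ln L\le|b|/2+\sqrt L.
$$
Counting both kinds of occurrence and using Lemma 4, we find
$$
\|K\|\le\frac{\|K\|}2+\sqrt L\,|A|+2\operatorname{rep}(A)+|B_{i-1}|\le\frac{\|K\|}2+\frac{3s}{10}.
$$
This contradicts $\|K\|>s$, and (9) is proved.

**The biases.** Fix $i\ge0$. At most $s$ variables occur in clauses of $H_i$, and each has $|\beta^i_x|\le1$. For every other free variable $x$, (8) gives $h^i_x=R_x(q^i)$ and $h^i_{\bar x}=R_{\bar x}(q^i)$. By (2), these variables satisfy $|\beta^i_x|\le2|R_x(q^i)-R_{\bar x}(q^i)|$. Since $q^i$ is coherent, Lemma 3 yields
$$
\sum_{x\text{ free}}|\beta^i_x(F)|\le s+140s/L\le2s.
$$
This proves Proposition 2 and completes the proof of Theorem 1. ∎

**Remark.** It is conjectured in [1] that SP guided decimation, as stated in [7], fails at density $O(2^k/k)$. Theorem 1 proves this bound for the basic version SPdec studied in [3]. Like [1] and [3], it does not cover variants that choose the most biased variable at each step.

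## References

[1] A. Coja-Oghlan, *On belief propagation guided decimation for random k-SAT*, SODA 2011; arXiv:1007.1328. Journal version: *Belief propagation guided decimation fails on random formulas*, J. ACM 63 (2017).

[2] F. Ricci-Tersenghi and G. Semerjian, *On the cavity method for decimated random constraint satisfaction problems and the analysis of belief propagation guided decimation algorithms*, J. Stat. Mech. (2009) P09001.

[3] S. Hetterich, *Analysing survey propagation guided decimation on random formulas*, ICALP 2016, LIPIcs 55, 65:1–65:12; arXiv:1602.08519.

[4] D. Gamarnik and M. Sudan, *Performance of the survey propagation-guided decimation algorithm for the random NAE-K-SAT problem*, arXiv:1402.0052.

[5] G. Bresler and B. Huang, *The algorithmic phase transition of random k-SAT for low degree polynomials*, FOCS 2021; arXiv:2106.02129.

[6] A. Chatterjee, A. Coja-Oghlan, M. Kang, L. Krieg, M. Rolvien and G. B. Sorkin, *Belief propagation guided decimation on random k-XORSAT*, ICALP 2025; arXiv:2501.17657.

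[7] A. Braunstein, M. Mézard and R. Zecchina, *Survey propagation: an algorithm for satisfiability*, Random Structures & Algorithms 27 (2005), 201–226.
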